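\documentclass[12pt]{amsart}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\baselineskip=17pt

\title[The Gel'fond type criterion in degree two]
{A short proof of the Gel'fond type criterion in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle


\section{Introduction}


Write $\bZ[T]_{\le n}$ for the set of integer polynomials of degree
at most $n$, and $H(P)$ for the {\it height} of a polynomial $P$,
the maximum of the moduli of its coefficients. By the box
principle, at any real point $\xi$, some non-zero element of
$\bZ[T]_{\le n}$ of height at most $X$ takes a value $O(X^{-n})$.
Criteria of Gel'fond type say that a much smaller bound
$cX^{-\tau}$ can be achieved for all large $X$ only if
$[\bQ(\xi):\bQ]\le n$. Davenport and Schmidt obtained such a
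criterion with $\tau=2n-1$ in Theorem 2b of \cite{DS2}; for recent
progress when $n\ge 3$, see \cite{Poe}.

For $n=2$ the critical exponent is $\gamma^2=\gamma+1$, where
$\gamma=(1+\sqrt5)/2$. Theorem 1.2 of \cite{Roy1} rules out any
smaller exponent, and Arbour and Roy \cite{AR} proved the
following.

\begin{theorem}[Arbour and Roy]
Put $c=1/4$, and let $\xi$ be a complex number such that the system
  \begin{equation}\label{hyp}
    H(P)\le X, \qquad |P(\xi)|\le cX^{-\gamma^2}
  \end{equation}
has a non-zero solution $P\in\bZ[T]_{\le2}$ for every large enough
real $X$. Then $[\bQ(\xi):\bQ]\le 2$.
\end{theorem}

The purpose of this note is to give a simpler proof. It occupies
Sections 2 and 3 and quotes no result from the literature. Like the
original one, it applies to every
$c<\frac12\,3^{-1/\gamma}=0.253\ldots$. A remark in Section 4
extends this range to $c<\frac12\,5^{-1/(2\gamma)}=0.304\ldots$.

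Two other routes to the exponent $\gamma^2$ are known. One combines
Theorem 1a of \cite{DS2} with Jarn\'\i k's transference identity
\cite{Jar} (see \S2 of \cite{Mos}, and also Theorem 1.5 of
\cite{Roy2}). The other, due to Bugeaud and Schleischitz
\cite{BS}, combines resultant estimates and a reduction to
irreducible polynomials with an inequality of Jarn\'\i k between
ordinary and uniform exponents. Both rest on further theorems, and
both give the criterion for real $\xi$ and exponents
$\tau>\gamma^2$, which is less than the statement above.

Much of the work in \cite{AR} goes into showing that two
consecutive minimal polynomials have no common factor. This takes
Gel'fond's lemma on the height of a product, an estimate for the
value of a greatest common divisor, and bounds for Sylvester
determinants of orders $2$ and $3$. A Sylvester determinant of
order $4$ then finishes the proof, and a separate lemma supplies
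linearly independent triples. We dispense with all of these by
working with a single auxiliary polynomial, the normalized
Wronskian $F$ of two consecutive minimal polynomials. Independent
triples exist because $F(\xi)$ is non-zero and tends to $0$. Such a
triple forces the leading coefficient of $F$ to be large, and the
main observation is that this one inequality, (\ref{key}) below,
serves twice: it yields the required gap between the heights, and it
excludes a common factor, by the rational root test.

The plan of comparing two inequalities between consecutive heights
is still that of \cite{AR}, which follows Davenport and Schmidt.
Minimal polynomials and the value of their Wronskian at $\xi$ occur
in \cite{DS1} (see also \S3 of \cite{Mos}). Taking vector products
of consecutive approximations is a standard device of transference,
used for instance in \cite{Roy1} and in \S7 of \cite{Roy2}.


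\section{Preliminaries}


Let $Q=q_0+q_1T+q_2T^2$ and $R=r_0+r_1T+r_2T^2$ be linearly
independent elements of $\bZ[T]_{\le2}$. Write the vector product
of their coefficient vectors as
  \begin{equation*}
    (q_1r_2-q_2r_1,\ q_2r_0-q_0r_2,\ q_0r_1-q_1r_0)=d\,(x,y,z),
  \end{equation*}
with integers $d\ge 1$ and $x,y,z$ satisfying $\gcd(x,y,z)=1$. We
call
  \begin{equation*}
    F=\frac{QR'-Q'R}{d}=xT^2-2yT+z
  \end{equation*}
the {\it normalized Wronskian} of $Q$ and $R$. A polynomial
$P=p_0+p_1T+p_2T^2$ lies in the plane spanned by $Q$ and $R$ if and
only if $xp_0+yp_1+zp_2=0$. In particular, this plane determines
$F$ up to sign. For any such $P$, in the plane or not, and any
$\xi\in\bC$, we have
  \begin{align}
    xp_0+yp_1+zp_2
      &= xP(\xi)-\tfrac12F'(\xi)P'(\xi)+p_2F(\xi), \label{lin}\\
    y^2-xz
      &= \tfrac14F'(\xi)^2-xF(\xi). \label{disc}
  \end{align}
Indeed, both identities hold at $\xi=0$, and their right-hand sides
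have derivative zero with respect to $\xi$, as $F''=2x$ and
$P''=2p_2$. Up to powers of $d$, their left-hand sides are the
determinant and the resultant which appear in \cite{AR}.

The first lemma deals with the vanishing of (\ref{disc}). It uses
the parametrization of the conic $y^2=xz$, as does the proof of
Lemma 2 of \cite{DS2}.

\begin{lemma}\label{square}
If $y^2=xz$, then $|x|\le H(Q)^2$.
\end{lemma}

\begin{proof}
We may suppose that $x\neq0$. Write $y/x=m/n$ in lowest terms. Then
$z/x=m^2/n^2$, so $(x,y,z)=\pm(n^2,mn,m^2)$, both vectors being
primitive. The relation $xq_0+yq_1+zq_2=0$ now says that
$Q(m/n)=0$. Hence $n$ divides the leading coefficient of $Q$, and
$|x|=n^2\le H(Q)^2$.
\end{proof}

The second lemma is the usual construction of minimal polynomials
(compare \S3 of \cite{DS1} and Lemma 5 of \cite{AR}).

\begin{lemma}\label{minimal}
Let $c>0$ and $\xi\in\bC$. Suppose that $[\bQ(\xi):\bQ]>2$ and that
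{\rm(\ref{hyp})} has a non-zero solution in $\bZ[T]_{\le2}$ for all
large $X$. Then there is a sequence $(P_i)_{i\ge1}$ in
$\bZ[T]_{\le2}$, any two consecutive terms of which are linearly
independent, whose heights $X_i=H(P_i)$ are non-decreasing and tend
to infinity, and which satisfies, for all large $i$,
  \begin{equation*}
    |P_{i+1}(\xi)|<|P_i(\xi)|\le cX_{i+1}^{-\gamma^2}.
  \end{equation*}
\end{lemma}

\begin{proof}
The non-zero elements of $\bZ[T]_{\le2}$ take arbitrarily small
values at $\xi$, but never the value $0$. So we can put $P_1=1$ and
choose for $P_{i+1}$ a non-zero element of least height with
$|P_{i+1}(\xi)|<|P_i(\xi)|$. The heights do not decrease, as the
condition becomes stricter at each step, and they tend to infinity,
as the $P_i$ are distinct. A relation $P_{i+1}=\lambda P_i$ would
require both $|\lambda|\ge1$ and $|\lambda|<1$. Finally, a non-zero
solution $P$ of (\ref{hyp}) with $X<X_{i+1}$ satisfies
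$|P_i(\xi)|\le|P(\xi)|\le cX^{-\gamma^2}$, and for large $i$ we may
let $X$ tend to $X_{i+1}$.
\end{proof}


\section{Proof of the theorem}


Let $c$ and $\xi$ satisfy the hypotheses of Lemma \ref{minimal}. We
prove that
  \begin{equation}\label{goal}
    3(2c)^\gamma\ge1.
  \end{equation}
This fails for $c=1/4$, because $2^\gamma>2^{8/5}>3$, and so the
theorem will follow. We may assume that $|\xi|\le1$, since
otherwise the hypotheses are preserved on replacing $\xi$ by
$1/\xi$ and each $P$ by $T^2P(1/T)$. Then $|P'(\xi)|$ and
$|P''(\xi)|$ are at most $3H(P)$ for every $P\in\bZ[T]_{\le2}$.

Take $P_i$ and $X_i$ from Lemma \ref{minimal}, and let
$F_i=x_iT^2-2y_iT+z_i$ be the normalized Wronskian of $P_i$ and
$P_{i+1}$. From the definition and the formula
$(QR'-Q'R)'=QR''-Q''R$, we get, for large $i$,
  \begin{gather}
    |x_i|\le 2X_iX_{i+1}, \label{size}\\
    \max\{|F_i(\xi)|,|F_i'(\xi)|\}
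       \le 3c\,(X_i+X_{i+1})X_{i+1}^{-\gamma^2}
       \le 6cX_{i+1}^{-\gamma}. \label{small}
  \end{gather}

The numbers $F_i(\xi)$ thus tend to $0$, and none of them vanishes
since $[\bQ(\xi):\bQ]>2$. Hence $F_{i-1}\neq\pm F_i$ for infinitely
many $i$. From now on, $i$ tends to infinity through these indices.
For each of them, $P_{i-1}$ lies outside the plane spanned by $P_i$
and $P_{i+1}$, so the left-hand side of (\ref{lin}), with
$P=P_{i-1}$ and $F=F_i$, is a non-zero integer. By (\ref{small}),
this gives
  \begin{equation*}
    1\le |x_i|\,|P_{i-1}(\xi)|+O(X_{i-1}X_{i+1}^{-\gamma})
     \le c\,|x_i|X_i^{-\gamma^2}+o(1),
  \end{equation*}
and therefore
  \begin{equation}\label{key}
    X_i^{\gamma^2}\le (c+o(1))\,|x_i|.
  \end{equation}

We use (\ref{key}) twice. First, together with (\ref{size}), it
yields
  \begin{equation}\label{gap}
    X_i^\gamma\le(2c+o(1))X_{i+1}.
  \end{equation}
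In particular $X_i=o(X_{i+1})$, so that
$|F_i(\xi)|\le(3c+o(1))X_{i+1}^{-\gamma}$ by (\ref{small}).
Secondly, as $\gamma^2>2$, it shows that $|x_i|>X_i^2$ for large
$i$. By Lemma \ref{square}, the integer $y_i^2-x_iz_i$ is then
non-zero, and (\ref{disc}), (\ref{size}) and (\ref{small}) give
  \begin{equation*}
    1\le |x_i|\,|F_i(\xi)|+o(1)
     \le (6c+o(1))X_iX_{i+1}^{1-\gamma}+o(1).
  \end{equation*}
Since $X_iX_{i+1}^{1-\gamma}=(X_i^\gamma/X_{i+1})^{1/\gamma}$, we
conclude from (\ref{gap}) that
$1\le 6c\,(2c)^{1/\gamma}=3(2c)^\gamma$. This is (\ref{goal}).
\qed


\section{A remark on the constant}


The factor $3$ in (\ref{goal}) comes only from the bound
$|P_j'(\xi)|\le3X_j$, used for $j=i$ and $j=i+1$ to estimate
$F_i(\xi)$. It can be lowered. Put $t=|\xi|$, so that $0<t\le1$.
Any polynomial $P=p_0+p_1T+p_2T^2$ satisfies
$P'(\xi)=p_1+2p_2\xi$ and $\xi P'(\xi)=p_2\xi^2-p_0+P(\xi)$, whence
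  \begin{equation*}
    |P'(\xi)|\le\min\{1+2t,\ t+t^{-1}\}\,H(P)+t^{-1}|P(\xi)|.
  \end{equation*}
We have $1+2t\le\sqrt5$ for $t\le1/\gamma$, and
$t+t^{-1}\le\sqrt5$ for $1/\gamma\le t\le1$. Thus
$|P_j'(\xi)|\le(\sqrt5+o(1))X_j$, and the argument of Section 3
gives $\sqrt5\,(2c)^\gamma\ge1$. The theorem therefore holds for
every $c<\frac12\,5^{-1/(2\gamma)}$, for instance for $c=3/10$.


\end{document}
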